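\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\bR}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\sB}{\mathscr B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Gaussian bounds and Wiener's criterion for the mixed problem of three-dimensional elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an isotropic elastic body in $\bR^3$, with Lam\'e moduli $\lambda\ge0$ and $\mu>0$, that is clamped on an arbitrary subset of its $C^1$ boundary and is traction free elsewhere.
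We prove a Gaussian bound for the heat kernel with constants independent of the clamped set.
We show that a boundary point is regular exactly when Wiener's integral diverges, and we characterize the clamped sets for which the Dirichlet property of Auscher and Tchamitchian holds.
These results survive small Lipschitz perturbations of the boundary and small measurable perturbations of the coefficients.
In contrast, the Gaussian bound fails for a homogeneous transversely isotropic body with smooth boundary.
We also derive pointwise estimates for Green's function.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\bR^3$ be a bounded domain and let
\[
Lu=\operatorname{div}(A(x)\nabla u),\qquad u=(u^1,u^2,u^3)^T,
\]
be the operator of linear elasticity. Here $A(x)$ is a symmetric linear map on $3\times3$ matrices, measurable in $x$, and
\begin{equation}\label{ell}
\tfrac14\kappa_1|\xi+\xi^T|^2\le A(x)\xi:\xi\le\tfrac14\kappa_2|\xi+\xi^T|^2
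\end{equation}
with $\kappa_1,\kappa_2>0$. The classical example is the isotropic tensor
\begin{equation}\label{iso}
A_0\xi=\lambda(\operatorname{tr}\xi)I+\mu(\xi+\xi^T),\qquad\lambda\ge0,\quad\mu>0.
\end{equation}
These moduli correspond to all Poisson ratios in $[0,\frac12)$. Given $D\subset\partial\Omega$ and $N=\partial\Omega\setminus D$, the mixed problem is
\begin{equation}\label{MP}\tag{MP}
-Lu=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }D,\qquad(A\nabla u)\nu=0\ \text{ on }N,
\end{equation}
where $\nu$ is the outer normal. Our subject is the heat kernel $K(x,y,t)$ of this problem.

Taylor, Kim and Brown \cite{TKB} showed that $K$ has a Gaussian bound if solutions of \eqref{MP} have the \emph{Dirichlet property}, a Morrey estimate up to the boundary (H3 in Section~\ref{sec:ass}). In the plane this property holds under a corkscrew condition on $D$, by an argument special to two dimensions \cite{TKB2}. The three-dimensional examples in \cite{TKB} require $\bar D\cap\bar N=\emptyset$, so that the two boundary conditions never meet.

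We treat isotropic bodies with $C^1$ boundary in three dimensions and assume nothing about $D$. The heat kernel then has a Gaussian bound which is uniform in $D$; see Theorem~\ref{thm1}. It vanishes continuously at a boundary point if and only if $D$ passes Wiener's test there; see Theorem~\ref{thm2}. The Dirichlet property is therefore not needed for the Gaussian bound, and Theorem~\ref{thm3} determines exactly when it holds. Ellipticity alone does not yield these results: by Theorem~\ref{thm4}, the Gaussian bound can fail for constant anisotropic coefficients in a smooth domain. Green's function is estimated in Theorem~\ref{thm5}.

Let us describe the earlier work. For scalar mixed problems, pointwise estimates come from De Giorgi's method, as in \cite{TOB}, and a Wiener criterion for the Laplacian is due to Kerimov, Maz'ya and Novruzov \cite{KMN}. Truncation and the maximum principle are not available for elasticity. Dahlberg and Kenig \cite{DK} treated the pure displacement and pure traction problems in three-dimensional Lipschitz domains. For the mixed problem there are results in creased domains \cite{BM} and in polyhedra \cite{MR}, where $D$ is tied to the edges of the boundary. Ott and Brown \cite{OB} allow general sets $D$ in the plane and leave higher dimensions as an open question.

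Our method is that of weighted positivity, which was developed by Maz'ya \cite{M02,M15} together with the use of the Mellin transform to verify it. Eilertsen \cite{E} applied it to the fractional Laplacian. Luo and Maz'ya \cite{LM} applied it, with Kelvin's matrix as the weight, to the Dirichlet problem for the Lam\'e system in arbitrary domains. They proved the sufficiency of Wiener's test for Poisson ratios below about $0.17$. The main new fact here is Lemma~\ref{lem:key}: for every $\lambda\ge0$, the displacement-to-traction map of the half-space is positive with the nonsymmetric Boussinesq--Cerruti matrix as the weight. A second step makes this positivity stable under perturbations that have no modulus of continuity. We do not treat negative $\lambda$ or large Lipschitz constants, so general polyhedra are not covered.

Section~\ref{sec2} fixes notation and assumptions. The main theorems are stated in Section~\ref{sec3}, and examples and Green's function are discussed in Section~\ref{sec4}. The proofs occupy Section~\ref{sec5}, except for that of Lemma~\ref{lem:key}, which is in the Appendix.

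\section{Preliminaries}\label{sec2}

\subsection{Notation and definitions}
We write $\Omega(x,r)=\Omega\cap B(x,r)$, $B_r=B(0,r)$, and
\[
\bH=\{x_3>0\},\qquad\Sigma=\partial\bH=\bR^2,\qquad B_r^+=B_r\cap\bH,\qquad S_r=B_{4r}^+\setminus\bar B_r .
\]
For functions on $\bH$ we use the weighted norm
\[
\|G\|_w^2=\int_\bH|G|^2|x|^{-1}\,dx .
\]
The capacity of a compact set $E\subset\bR^3$ is the infimum of $\int_{\bR^3}|\nabla h|^2$ over all $h\in C_c^\infty(\bR^3)$ equal to $1$ near $E$. For a closed set $D$ we put
\[
\gamma_D(x,r)=\frac{\capa(D\cap\bar B(x,r))}{r},\qquad
\omega(x,R)=\exp\Bigl(-c_0\int_0^R\gamma_D(x,r)\,\frac{dr}r\Bigr).
\]
The constant $c_0>0$ is chosen in Section~\ref{sec:loc}. Note that $\gamma_D\le4\pi$ and $\omega\le1$.

\subsection{Function spaces and weak solutions}
Let $\cV$ be the closure in $W^{1,2}(\Omega)^3$ of the smooth fields that vanish near $D$. By truncation, $D$ and $\bar D$ give the same space in a Lipschitz domain, so we take $D$ closed. It may be empty. Set $\sB(u,\phi)=\int A\nabla u:\nabla\phi$.

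Let $B$ be a ball and $f\in L^2$. A field $u\in W^{1,2}(\Omega\cap B)^3$ is a \emph{solution in $B$ with load $f$} if $\eta u\in\cV$ for all $\eta\in C_c^\infty(B)$, and $\sB(u,\phi)=\int f\cdot\phi$ for all $\phi\in\cV$ with compact support in $B$. We localize by means of the identity
\begin{equation}\label{cut}
\sB(\eta u,\phi)=\sB(u,\eta\phi)+\int A(u\otimes\nabla\eta):\nabla\phi-\int A\nabla u:(\phi\otimes\nabla\eta).
\end{equation}

In the half-space, $Y\subset L^6$ is the completion of $C_c^\infty(\bar\bH)^3$ in the norm $\|\nabla u\|_2$. For closed $F\subset\Sigma$, the subspace $Y_F$ is the closure of $C_c^\infty(\bar\bH\setminus F)^3$. Solutions in $\bH$ are defined with $Y_F$ in place of $\cV$.

\subsection{Heat kernel}
In a bounded Lipschitz domain, Korn's inequality shows that $\sB$ is a closed form on $\cV$. It defines a self-adjoint operator $\cL\ge0$ on $L^2(\Omega)^3$ with compact resolvent. The heat kernel is the integral kernel of $e^{-t\cL}$. By the representation formula in \cite[Theorem~3.1]{TKB}, it agrees with the kernel constructed there whenever that theorem applies.

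\subsection{Basic assumptions and their consequences}\label{sec:ass}
Fix $M\ge1$ and $R_0>0$. The number $\theta>0$ below is small and depends only on $M$.
\begin{enumerate}[{\bf A1.}]
\item For every $x_0\in\partial\Omega$ there are orthonormal coordinates, and a function $\varphi$ on $\bR^2$ with Lipschitz constant at most $\theta$, such that $\Omega$ coincides with $\{x_3>\varphi(x_1,x_2)\}$ in $B(x_0,2R_0)$.
\item For every $x_0\in\bar\Omega$ there is a tensor \eqref{iso} with $0\le\lambda\le M$ and $M^{-1}\le\mu\le M$ such that $|A-A_0|\le\theta$ a.e.\ in $\Omega(x_0,2R_0)$.
\end{enumerate}
Unless we say otherwise, $c$ and $C$ are positive constants depending only on $M$. We do not assume the following Dirichlet property, which comes from \cite{AT}; its label is taken from \cite{TKB}.
\begin{enumerate}
\item[\bf H3.] There are $\mu_0,C_0>0$ such that, for $x\in\Omega$ and $0<\rho\le r\le\diam\Omega$, every solution in $B(x,r)$ with zero load satisfies
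\[
\int_{\Omega(x,\rho)}|\nabla u|^2\le C_0(\rho/r)^{1+2\mu_0}\int_{\Omega(x,r)}|\nabla u|^2 .
\]
\end{enumerate}

The substitution $x_3\mapsto x_3-\varphi(x_1,x_2)$ flattens the boundary. It changes lengths and capacities by factors $1+O(\theta)$. Extending the new coefficients by $A_0$, we obtain a measurable tensor on $\bH$, again called $A$, with
\begin{equation}\label{pert}
A\xi:\zeta=A\zeta:\xi,\qquad|A-A_0|\le C\theta .
\end{equation}
Let $\sB_0$ be the form of $A_0$. By Korn's inequality in $\bH$, both $\sB_0$ and $\sB$ are coercive on $Y$. Together with \eqref{cut}, this gives Caccioppoli's inequality for solutions. We need three further classical facts.

First, for $G\in L^2$ let $v\in Y$ solve $\sB_0(v,\phi)=\int G:\nabla\phi$ for all $\phi\in Y$, and put $\cT G=\nabla v$. Define $\cT_0$ in the same way with $Y_\Sigma$ in place of $Y$. These operators are bounded on $L^2$. The explicit half-space Green matrices \cite{Mi,Ro} show that they have Calder\'on--Zygmund kernels. Hence, by \cite[Chapter~V]{St},
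\begin{equation}\label{CZ}
\cT\text{ and }\cT_0\text{ are bounded on }L^p(\bH,|x|^s dx)\quad\text{for }1<p<\infty,\ -3<s<3(p-1).
\end{equation}

Second, the Boussinesq--Cerruti matrix $\Psi_0$ is smooth on $\bar\bH\setminus\{0\}$ and homogeneous of degree $-1$. It satisfies $\sB_0(\Psi_0e_k,\phi)=\phi^k(0)$ for $\phi\in C_c^\infty(\bar\bH)^3$. Put
\begin{equation}\label{par}
\beta=\frac\mu{\lambda+2\mu}\in(0,\tfrac12],\qquad a=\frac{1-\beta}2,\qquad b=\frac{1+\beta}2 .
\end{equation}
In polar coordinates $(r,\vartheta)$ on $\Sigma$, and in the frame $(e_r,e_\vartheta,-e_3)$, we have \cite[\S8]{LL}
\begin{equation}\label{BC}
\Psi_0=\frac1{8\pi a\mu r}\begin{pmatrix}4a&0&\beta\\0&1&0\\-\beta&0&1\end{pmatrix}\quad\text{on }\Sigma .
\end{equation}

Third, if $E$ is $S_r$ or $B_r^+$ and $u\in Y_F$, then Maz'ya's inequality \cite[\S14.1]{MS} states that
\begin{equation}\label{Maz}
\capa(F\cap\bar E)\,r^{-3}\int_E|u|^2\le C\int_E|\nabla u|^2 .
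\end{equation}

\begin{lemma}\label{lem:reg}
{\rm(a)} Assume \eqref{pert}. Suppose that $v\in Y$ satisfies
\[
\sB(v,\phi)=\int_\bH(G:\nabla\phi+g\cdot\phi)+\int_\Sigma h\cdot\phi,\qquad\phi\in Y,
\]
where $G\in L^4$, $g\in L^2$ and $h\in L^4(\Sigma)$ have compact support. Then $\nabla v\in L^4$.

{\rm(b)} Assume A1 and A2. Let $u$ be a solution in $B(x,r)$ with load $f$, where $x\in\Omega$, $r\le R_0$, and $D\cap B(x,r)$ has zero capacity. Then $u$ is continuous in $\Omega(x,r/2)$, and
\[
\sup_{\Omega(x,r/2)}|u|^2+r^{1/2}\|\nabla u\|_{L^4(\Omega(x,r/2))}^2\le C\int_{\Omega(x,r)}(r^{-3}|u|^2+r|f|^2).
\]
\end{lemma}
\begin{proof}
The Neumann potential of $(g,h)$ for the Laplacian has its gradient in $L^2\cap L^4$. Adding this gradient to $G$ gives $\nabla v+\cT((A-A_0)\nabla v)=\cT G$. For small $\theta$, a Neumann series inverts the left side both in $L^2$ and in $L^2\cap L^4$. This proves (a), with the corresponding bound. Sets of zero capacity impose no constraint, so (b) follows from (a), \eqref{cut}, and the inequalities of Caccioppoli and Sobolev.
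\end{proof}

The next lemma is where isotropy is essential.

\begin{lemma}\label{lem:key}
Let $v\in C_c^\infty(\bar\bH\setminus\{0\})^3$. Let $h\in Y$ solve $\operatorname{div}(A_0\nabla h)=0$ with $h=v$ on $\Sigma$, so that $\nabla h=\nabla v-\cT_0(A_0\nabla v)$. Then
\[
\sB_0(h,\Psi_0v)\ge c\,\|\nabla h\|_w^2 .
\]
\end{lemma}
\begin{proof}
This is proved in the Appendix.
\end{proof}

\section{Main theorems}\label{sec3}

Let $c_P^2$ be the essential supremum of $A(x)(\zeta\otimes\xi):(\zeta\otimes\xi)$ over $x\in\Omega$ and unit vectors $\xi,\zeta$. For \eqref{iso} it equals $\lambda+2\mu$, the squared speed of pressure waves.

\begin{theorem}\label{thm1}
Assume A1 and A2, and let $D\subset\partial\Omega$ be any closed set. The heat kernel exists, is continuous in $(x,y)\in\Omega\times\Omega$, and satisfies $K(x,y,t)=K(y,x,t)^T$. For all $\epsilon>0$ and $t>0$, with $R=\min(\sqrt t,R_0)$, we have
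\begin{equation}\label{gauss}
|K(x,y,t)|\le\frac{C_\epsilon}{R^3}\,\omega(x,R)\,\omega(y,R)\exp\Bigl(-\frac{|x-y|^2}{4(c_P^2+\epsilon)t}\Bigr).
\end{equation}
The constant $C_\epsilon$ depends only on $M$ and $\epsilon$.
\end{theorem}

\begin{theorem}\label{thm2}
Assume A1 and A2. For $x_0\in\partial\Omega$ the following are equivalent.
\begin{enumerate}[i)]
\item $\displaystyle\int_0^1\capa(D\cap\bar B(x_0,r))\,r^{-2}\,dr=\infty$.
\item Every solution in a ball centered at $x_0$, with load in $L^2$, tends to $0$ at $x_0$.
\item $K(x,y,t)\to0$ as $x\to x_0$, for all $y\in\Omega$ and $t>0$.
\end{enumerate}
\end{theorem}

Let $D^*$ be the set of points $x$ such that $\gamma_D(x,r)>0$ for all $r>0$. The set $D\setminus D^*$ has zero capacity.

\begin{theorem}\label{thm3}
Assume A1 and A2. Then H3 holds if and only if there is $c_1>0$ such that
\begin{equation}\label{CDC}
\capa(D\cap\bar B(x,r))\ge c_1r\qquad\text{for all }x\in D^*,\ 0<r\le R_0 .
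\end{equation}
\end{theorem}

\begin{theorem}\label{thm4}
There are a constant transversely isotropic tensor satisfying \eqref{ell}, a bounded $C^\infty$ domain $\Omega\subset\bR^3$, and a closed set $D\subset\partial\Omega$ such that
\[
\sup_{0<t<1}t^{3/4}\|e^{-t\cL}\|_{L^2\to L^\infty}=\infty .
\]
In particular, no bound $|K(x,y,t)|\le Ct^{-3/2}$ holds for small $t$.
\end{theorem}

\section{Applications}\label{sec4}

\subsection{Examples}
\begin{enumerate}[1.]
\item Let $\Omega$ be a $C^1$ domain and let $A$ be isotropic, with moduli $\lambda(x)\ge0$ and $\mu(x)>0$ continuous on $\bar\Omega$. Then A1 and A2 hold for some $M$ and $R_0$, which do not depend on $D$.

\item If $D$ satisfies the corkscrew condition of \cite{TKB}, then \eqref{CDC} holds. Theorem~\ref{thm3} thus supplies the hypothesis for the H\"older estimates of the heat kernel and of Green's function in \cite[Sections~3 and~4]{TKB}. Condition \eqref{CDC} also holds for Ahlfors regular sets of dimension greater than one, which may have zero area.

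\item On a flat part of the boundary, let $D=\{0\le x_1\le1,\ |x_2|\le g(x_1)\}$. A thin rectangle with sides $r$ and $s$ has capacity comparable to $r/\log(r/s)$. So for $g(x_1)=x_1^2$ the tip is regular although H3 fails, and for $g(x_1)=e^{-1/x_1}$ the tip is irregular. The Gaussian bound holds in both cases.
\end{enumerate}

\subsection{Green's function}
Let $\Pi$ be the orthogonal projection onto $\ker\cL$, the space of rigid displacements in $\cV$, and let $\Pi(x,y)$ be its kernel. Let $\lambda_1$ be the least positive eigenvalue of $\cL$. Green's function $G(x,y)$ is the kernel of $\cL^{-1}(I-\Pi)$.

\begin{theorem}\label{thm5}
Assume A1 and A2. For every closed $D\subset\partial\Omega$, Green's function exists and
\[
|G(x,y)|\le C\,\frac{\omega(x,r)\,\omega(y,r)}{|x-y|},\qquad r=\min(|x-y|,R_0).
\]
Here $C$ depends only on $M$, $R_0$, $\diam\Omega$ and a lower bound for $\lambda_1$.
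\end{theorem}

\section{Proofs of main theorems}\label{sec5}

\subsection{A weighted inequality for measurable coefficients}
In this subsection we work in $\bH$ and assume \eqref{pert}. We begin by constructing the weight. Put
\[
[G]=\sup_{r>0}r^{5/4}\|G\|_{L^4(S_r)} .
\]
Then $[\cT G]\le C[G]$. Indeed, to estimate $\cT G$ on $S_r$, split $G$ at $|x|=r$ and apply \eqref{CZ} with $p=4$, taking $s=6$ for the inner part and $s=4$ for the outer part.

Since $[\nabla\Psi_0]<\infty$, a Neumann series solves
\[
\nabla\Psi+\cT((A-A_0)\nabla\Psi)=\nabla\Psi_0
\]
column by column. Normalize $\Psi$ to vanish at infinity. Using Morrey's inequality on the shells $S_r$, we obtain
\begin{equation}\label{Psi}
\sB(\Psi e_k,\phi)=\phi^k(0),\qquad[\nabla\Psi-\nabla\Psi_0]\le C\theta,\qquad|\Psi-\Psi_0|\le C\theta|x|^{-1}.
\end{equation}
The first identity holds for Lipschitz $\phi$ with compact support in $\bar\bH$. Note that $\nabla\Psi\in L^{4/3}(B_1^+)$. By \eqref{BC}, for small $\theta$ we also have
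\begin{equation}\label{sign}
\xi\cdot\Psi(x)\xi\ge0\qquad\text{for }x\in\Sigma\setminus\{0\},\ \xi\in\bR^3 .
\end{equation}

For a function $f$, let $\bar f(r)$ be its mean over the half-sphere of radius $r$, and let $\tilde f=f-\bar f(|x|)$. Let $X_{ik}$ be the $i$th row of $A\nabla(\Psi e_k)$. By \eqref{Psi}, $\int X_{ik}\cdot\nabla\phi=\delta_{ik}\phi(0)$ for scalar $\phi$. Take
\[
\phi=\bar g\tilde f-\int_{|x|}^\infty\bar f'\bar g\,dr ,
\]
where $f$ and $g$ are smooth and $f$ has compact support. This yields
\begin{equation}\label{flux}
\int_\bH g\,X_{ik}\cdot\nabla f=-\delta_{ik}\int_0^\infty\bar f'\bar g\,dr+\int_\bH X_{ik}\cdot(\tilde g\nabla f-\tilde f\nabla\bar g).
\end{equation}
The Sobolev--Poincar\'e inequality gives $\|\tilde f\|_{L^6(S_r)}\le C\|\nabla f\|_{L^2(S_r)}$. Hence, for any vector field $X$,
\begin{equation}\label{shell}
\int_{S_r}|X|\,|\tilde g\nabla f-\tilde f\nabla\bar g|\le C[X]\,r^{-1}\|\nabla f\|_{L^2(S_r)}\|\nabla g\|_{L^2(S_r)} .
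\end{equation}

\begin{lemma}\label{lem:wp}
If $v\in W^{1,4}(\bH)^3$ has compact support in $\bar\bH$, then
\[
\sB(v,\Psi v)\ge\tfrac12|v(0)|^2+c\|\nabla v\|_w^2-C\|\cT_0(A\nabla v)\|_w^2 .
\]
\end{lemma}
\begin{proof}
All terms are continuous in $W^{1,4}$ for fields supported in a fixed ball, so we may take $v$ smooth. The symmetry of $A$ and \eqref{flux} give $\sB(v,\Psi v)=\frac12|v(0)|^2+\mathcal Q(v)$, where
\[
\mathcal Q(v)=\int_\bH A\nabla v:(\Psi\nabla v)+\sum_{i,k}\int_\bH X_{ik}\cdot(\tilde v^k\nabla v^i-\tilde v^i\nabla\bar v^k).
\]
Let $\mathcal Q_0$ be the same form for $A_0$ and $\Psi_0$. By \eqref{Psi} and \eqref{shell}, both forms are continuous for the norm $\|\nabla v\|_w$, and $|\mathcal Q(v)-\mathcal Q_0(v)|\le C\theta\|\nabla v\|_w^2$. In view of \eqref{CZ}, it therefore suffices to prove
\begin{equation}\label{Q0}
\mathcal Q_0(v)\ge c\|\nabla v\|_w^2-C\|\cT_0(A_0\nabla v)\|_w^2 .
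\end{equation}

Logarithmic cutoffs approximate $v$, in the norm $\|\nabla v\|_w$, by fields that vanish near $0$. So we may assume that $v$ vanishes near $0$. Write $v=h+v_0$ with $h$ as in Lemma~\ref{lem:key}. Then
\[
\mathcal Q_0(v)=\sB_0(h,\Psi_0v)+\sB_0(v_0,\Psi_0v).
\]
The rows $X^0_{ik}$ of $A_0\nabla(\Psi_0e_k)$ are divergence free and of size $O(|x|^{-2})$. Since $v_0=0$ on $\Sigma$, integration by parts gives
\[
\sB_0(v_0,\Psi_0v)=\int_\bH A_0\nabla v_0:(\Psi_0\nabla v)-\sum_{i,k}\int_\bH v_0^i\,X^0_{ik}\cdot\nabla v^k .
\]
By Poincar\'e's inequality on half-spheres, this is at most $C\|\nabla v_0\|_w\|\nabla v\|_w$ in absolute value. Now \eqref{Q0} follows from Lemma~\ref{lem:key} and Young's inequality.
\end{proof}

\subsection{Local estimates}\label{sec:loc}

\begin{lemma}\label{lem:loc}
Assume \eqref{pert}, and let $F\subset\Sigma$ be closed. If $u$ is a solution in $B_{5r}$ with load $f$, then
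\begin{equation}\label{loc}
\sup_{B_r^+}|u|^2+\int_{B_r^+}\frac{|\nabla u|^2}{|x|}\le C\int_{S_r}\Bigl(\frac{|\nabla u|^2}r+\frac{|u|^2}{r^3}\Bigr)+Cr\int_{B_{4r}^+}|f|^2 .
\end{equation}
\end{lemma}
\begin{proof}
By scaling we take $r=1$. Put $E=\|u\|_{W^{1,2}(S_1)}^2+\|f\|_{L^2(B_4^+)}^2$.

We first replace the Dirichlet condition by a penalty. Suppose that
\begin{equation}\label{pen}
\sB(u,\phi)+k\int_Uu\cdot\phi=\int_\bH f\cdot\phi
\end{equation}
for all $\phi\in Y$ supported in $B_4$, where $U\subset\Sigma$ and $k\ge0$. Let $\eta\in C_c^\infty(B_4)$ equal $1$ on $B_3$, and set $v=\eta u$. By \eqref{cut},
\begin{equation}\label{veq}
\sB(v,\phi)+k\int_Uv\cdot\phi=\int_\bH(g\cdot\phi+G:\nabla\phi),\qquad\|g\|_2+\|G\|_6\le C\sqrt E .
\end{equation}
Here $g$ and $G$ are supported in $B_4$, and $G=0$ in $B_3$. The trace of $v$ is in $L^4(\Sigma)$, so $\nabla v\in L^4$ by Lemma~\ref{lem:reg}. Thus \eqref{veq} extends to compactly supported $\phi\in W^{1,4/3}$, and we may take $\phi=\Psi v$.

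The penalty term is then nonnegative by \eqref{sign}. The term with $G$ is at most $CE$. By Hardy's inequality, the term with $g$ is at most $C\sqrt E\|\nabla v\|_2$. Hence
\[
\sB(v,\Psi v)\le CE+C\sqrt E\,\|\nabla v\|_w .
\]
For $\phi\in Y_\Sigma$ the penalty term vanishes. So $\cT_0(A\nabla v)=\cT_0(G+G')$, where $G'$ is the gradient of the Newtonian potential of $g$. By \eqref{CZ},
\[
\|\cT_0(A\nabla v)\|_w\le C\|G+G'\|_{L^2\cap L^4}\le C\sqrt E .
\]
Lemma~\ref{lem:wp} now gives $|v(0)|^2+\|\nabla v\|_w^2\le CE$. The same argument works with the pole at any $z\in\Sigma\cap B_2$, and so
\[
|u(z)|^2+\int_{B_3^+}\frac{|\nabla u|^2}{|x-z|}\le CE,\qquad z\in\Sigma\cap B_2 .
\]
Let $x\in B_1^+$, $z=(x_1,x_2,0)$ and $d=x_3$. Poincar\'e's inequality with a boundary term gives
\[
d^{-3}\int_{B(x,d)}|u|^2\le Cd^{-2}\int_{\Sigma\cap B(z,d)}|u|^2+Cd^{-1}\int_{\bH\cap B(z,2d)}|\nabla u|^2\le CE .
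\]
The interior estimate of Lemma~\ref{lem:reg} yields $|u(x)|^2\le CE$. This proves \eqref{loc} for solutions of \eqref{pen}, with $C$ independent of $k$ and $U$.

Now let $u$ be as in the lemma. We may replace $F$ by $F\cap\bar B_5$. Take $\eta_0\in C_c^\infty(B_5)$ equal to $1$ on $B_4$, and define on $Y$ the bounded functional
\[
\ell(\phi)=\int\eta_0f\cdot\phi+\int A(u\otimes\nabla\eta_0):\nabla\phi-\int A\nabla u:(\phi\otimes\nabla\eta_0).
\]
By \eqref{cut}, $\eta_0u$ minimizes $\sB(v,v)-2\ell(v)$ on $Y_F$. Let $U_j$ be the $1/j$-neighborhood of $F$ in $\Sigma$. Let $u_{j,k}$ minimize $\sB(v,v)+k\int_{U_j}|v|^2-2\ell(v)$ on $Y$. It satisfies \eqref{pen}, and hence \eqref{loc}.

As $k\to\infty$, $u_{j,k}$ converges in $Y$ to the minimizer over the subspace $\{v=0\text{ on }U_j\}$. These subspaces increase with $j$, and their union is a dense subspace of $Y_F$. So their minimizers converge in $Y$ to $\eta_0u$. By Fatou's lemma, \eqref{loc} passes to the limit.
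\end{proof}

\begin{lemma}\label{lem:dec}
Assume A1 and A2, and let $R\le R_0$. If $x_0\in\partial\Omega$ and $u$ is a solution in $B(x_0,R)$ with load $f$, then for $r\le R/10$
\begin{multline}\label{dec}
\sup_{\Omega(x_0,r)}|u|^2+\int_{\Omega(x_0,r)}\frac{|\nabla u|^2}{|x-x_0|}\\
\le C\exp\Bigl(-c\int_r^R\gamma_D(x_0,\rho)\frac{d\rho}\rho\Bigr)\int_{\Omega(x_0,R)}(R^{-3}|u|^2+R|f|^2).
\end{multline}
If $x\in\Omega$ and $u$ is a solution in $B(x,R)$ with load $f$, then
\begin{equation}\label{pt}
|u(x)|\le C\omega(x,R)\bigl(R^{-3/2}\|u\|_{L^2(\Omega(x,R))}+R^{1/2}\|f\|_{L^2(\Omega(x,R))}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Flattening changes the integral of $\gamma_D$ only by a bounded factor and a bounded additive term. So we prove \eqref{dec} in $\bH$, with $x_0=0$ and Dirichlet set $F$. Put $r_k=4^{-k}R/5$ and $\gamma_k=r_k^{-1}\capa(F\cap\bar S_{r_k})\le C$. Let $J_k$ be the left side of \eqref{loc} at radius $r_k$, plus $r_k\|f\|_{L^2(B_R^+)}^2$.

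Each of the three terms of $J_k$ decreases with $k$. Therefore \eqref{loc} and \eqref{Maz} give $\gamma_kJ_k\le C(J_{k-1}-J_k)$, and hence
\[
J_k\le J_0\exp\bigl(-c(\gamma_1+\dots+\gamma_k)\bigr).
\]
Subadditivity of capacity gives $\gamma_F(0,r_{k-1})\le\sum_{j\ge k}4^{k-1-j}\gamma_j$. It follows that
\[
\int_{r_k}^R\gamma_F(0,\rho)\frac{d\rho}\rho\le C(1+\gamma_1+\dots+\gamma_k).
\]
We bound $J_0$ by \eqref{loc} and Caccioppoli's inequality, and obtain \eqref{dec}.

For \eqref{pt}, suppose first that $d=\dist(x,D)\le R/40$, and let $x_0\in D$ be nearest to $x$. Then $\gamma_D(x,\rho)=0$ for $\rho<d$, and $\gamma_D(x,\rho)\le2\gamma_D(x_0,2\rho)$ for $\rho\ge d$. So \eqref{dec} with radii $2d$ and $R/2$ gives \eqref{pt}, provided $c_0=c_0(M)$ is small. If $d>R/40$, then $\omega(x,R)\ge c$. In that case we use \eqref{dec} at a nearest boundary point if $\dist(x,\partial\Omega)\le R/40$, and Lemma~\ref{lem:reg} otherwise.
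\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
We use the exponential weights of Davies \cite{Da}. Let $\phi$ be a linear function with $|\nabla\phi|=\alpha$. For complex $v\in\cV$, the symmetry and nonnegativity of $A$ give
\begin{align*}
\Re\sB(e^{-\phi}v,e^\phi\bar v)&\ge\sB(v,\bar v)-c_P^2\alpha^2\|v\|_2^2,\\
|\Im\sB(e^{-\phi}v,e^\phi\bar v)|&\le2c_P\alpha\,\sB(v,\bar v)^{1/2}\|v\|_2 ,
\end{align*}
where the bar now denotes conjugation. Hence the $L^2$ norm of $e^\phi e^{-z\cL}e^{-\phi}$ is at most $\exp(c_P^2\alpha^2z)$ for $z>0$, and at most $\exp(2c_P^2\alpha^2|z|)$ for $|\arg z|\le\pi/4$. Cauchy's formula then gives $s\|e^\phi\cL e^{-s\cL}e^{-\phi}\|\le Ce^{C\alpha^2s}$.

For $\psi\in L^2$, the field $u=e^{-s\cL}\psi$ is a solution with load $\cL u$. Apply \eqref{pt} with radius $\rho=\min(\sqrt s,R_0)$, noting that $e^{\alpha\rho}\le e^{1+\alpha^2s}$. By duality, $u(x)=\int K(x,y,s)\psi(y)\,dy$ with
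\begin{equation}\label{row}
\|e^{\phi(x)-\phi}K(x,\cdot,s)\|_2\le C\rho^{-3/2}\omega(x,\rho)e^{C\alpha^2s}.
\end{equation}
By Lemma~\ref{lem:reg}, $x\mapsto K(x,\cdot,s)$ is continuous from $\Omega$ to $L^2$. Let $K_i$ be the $i$th row of $K$. For $2s\le t$, the semigroup property gives
\begin{equation}\label{semi}
K_{ij}(x,y,t)=\bigl\langle K_i(x,\cdot,s),\,e^{-(t-2s)\cL}K_j(y,\cdot,s)\bigr\rangle .
\end{equation}
This is a continuous symmetric version of the kernel.

Take $s=\epsilon't$ with $\epsilon'=\epsilon'(M,\epsilon)$ small, and use \eqref{row} for $\phi$ and for $-\phi$. Since $\rho$ is comparable to $R$, we find
\[
e^{\phi(x)-\phi(y)}|K(x,y,t)|\le C_\epsilon R^{-3}\omega(x,R)\omega(y,R)e^{(c_P^2+\epsilon)\alpha^2t}.
\]
The choice $\nabla\phi=(x-y)/(2(c_P^2+\epsilon)t)$ gives \eqref{gauss}. \qed

\subsection{Proof of Theorem~\ref{thm2}}
By \eqref{dec}, i) implies ii). The columns of $K(\cdot,y,t)$ lie in the domain of $\cL$, so ii) implies iii). Suppose now that i) fails. We show that ii) fails for a solution with zero load, and then that iii) fails.

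Flatten the boundary so that $x_0=0$ and $D$ becomes $F$. For small $R$ let $F'=F\cap\bar B_R$. Let $P$ minimize $\sB(P,P)$ over $he_1+Y_{F'}$, where $h\in C_c^\infty(\bR^3)$ equals $1$ near $F'$. This affine space does not depend on $h$, so
\begin{equation}\label{P}
\|\nabla P\|_2^2+\|P\|_6^2\le CR\,\gamma_F(0,R).
\end{equation}
The field $u=e_1-P$ is a solution in $B_R$ with zero load. By \eqref{loc} and \eqref{P}, $\|\nabla P\|_w\le C$.

Assume that $u\to0$ at the origin. Let $\zeta$ be a smooth radial function which vanishes on $B_r$, equals $1$ outside $B_{4r}$, and satisfies $|\nabla\zeta|\le C/r$. Then $\zeta\Psi e_1\in Y$. From \eqref{flux} with $g=\zeta$, and from \eqref{shell}, we get
\[
\sB(P,\zeta\Psi e_1)=\int_r^{4r}\bar P^1\zeta'\,d\rho+O\bigl(r^{-1/2}\|\nabla P\|_{L^2(S_r)}\bigr).
\]
This formula holds first for test fields and then, by density, for $P$. The right side tends to $1$ as $r\to0$.

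To estimate the left side, put $r_k=2^{-k}R$ for $k\ge0$. Choose cutoffs $\chi_k$ supported in $\{r_k\le|x|\le4r_k\}$, with $|\nabla\chi_k|\le C/r_k$ and $\sum\chi_k=1$ on $B_{2R}\setminus\{0\}$. Let $h_k\in C_c^\infty(\bR^3)$ equal $1$ near $F\cap\bar B_{4r_k}$. Since $P$ is $\sB$-orthogonal to $Y_{F'}$,
\[
\sB(P,\zeta\Psi e_1)=\sum_k\sB(P,h_k\chi_k\zeta\Psi e_1).
\]
By \eqref{Psi} and Sobolev's inequality, $\|\nabla(h_k\chi_k\zeta\Psi)\|_2\le Cr_k^{-1}\|\nabla h_k\|_{L^2(\bR^3)}$. Taking the infimum over $h_k$ and applying the Cauchy--Schwarz inequality, we obtain
\[
|\sB(P,\zeta\Psi e_1)|\le C\|\nabla P\|_w\Bigl(\sum_k\gamma_F(0,4r_k)\Bigr)^{1/2}\le C\Bigl(\int_0^{8R}\gamma_F(0,\rho)\frac{d\rho}\rho\Bigr)^{1/2}.
\]
For small $R$ this is less than $\frac12$, a contradiction. So $u$ does not tend to $0$ at $x_0$.

Return to $\Omega$ and suppose that iii) holds. By \eqref{gauss}, \eqref{row} and dominated convergence, $e^{-t\cL}\psi$ and then $(1+\cL)^{-1}\psi$ tend to $0$ at $x_0$ for every $\psi\in L^2$. Let $v=\eta u\in\cV$, where $\eta$ is a cutoff equal to $1$ near $x_0$. The functional $\ell=\sB(v,\cdot)$ satisfies $\ell(\phi)=\ell(\chi\phi)$ for some smooth $\chi$ vanishing near $x_0$. Choose $\psi_j\in L^2$ converging to $\ell$ in $\cV'$, and put $v_j=(1+\cL)^{-1}(v+\chi\psi_j)$.

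Then $v_j\to v$ in $\cV$. In a fixed ball about $x_0$, the field $v-v_j$ is a solution with load $v_j-v$. By \eqref{dec}, $v_j\to v$ uniformly near $x_0$. Thus $u\to0$ at $x_0$, which is false. \qed

\subsection{Proof of Theorem~\ref{thm3}}
Assume \eqref{CDC}; constants may now depend on $c_1$. It is enough to verify H3 for $r\le R_0$. Put
\[
e(\rho)=\rho^{-1}\int_{\Omega(x,\rho)}|\nabla u|^2,\qquad d=\dist(x,D^*).
\]
We must show that $e(\rho)\le C(\rho/r)^ce(r)$. By splitting the range of radii at $d$, we may assume that $r\le d$ or $d\le\rho$. We may also assume $\rho\le r/100$.

If $r\le d$, then $D\cap B(x,r)$ has zero capacity. Lemma~\ref{lem:reg}(b), applied to $u$ minus a constant, and Poincar\'e's inequality give $e(\rho)\le C(\rho/r)^{1/2}e(r)$. If $d\le\rho$, let $x_0\in D^*$ be nearest to $x$. Then \eqref{dec}, \eqref{CDC} and \eqref{Maz} give
\[
e(\rho)\le C(\rho/r)^c\,r^{-3}\int_{\Omega(x_0,r/4)}|u|^2\le C(\rho/r)^ce(r).
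\]

Conversely, assume H3, and let constants depend on $C_0$ and $\mu_0$. Take $x_0\in D^*$ and $R\le R_0$, and form $u=e_1-P$ as above. By \eqref{P}, H3 and Morrey's Dirichlet growth theorem, $u$ is continuous on the closure of $\Omega(x_0,R/10)$ and satisfies $|u-e_1|\le C\gamma_F(0,R)^{1/2}$ there. But $u$ vanishes quasi-everywhere on $D\cap B(x_0,R/10)$, and this set has positive capacity. Hence $\gamma_F(0,R)\ge c$, which gives \eqref{CDC}. \qed

\subsection{Proof of Theorem~\ref{thm4}}
Let $\varepsilon$ be the symmetric part of $\nabla u$. For small $\delta>0$, define $A$ by
\[
A\nabla u:\nabla u=2|\varepsilon|^2+4(1-\delta^2)(\varepsilon_{11}\varepsilon_{22}-\varepsilon_{12}^2)\ge2\delta^2|\varepsilon|^2 .
\]
This tensor is invariant under orthogonal maps that fix $e_3$.

Take the Fourier transform in $(x_1,x_2)$ and rotate the frequency $\xi$ to the first axis. The second term becomes $-(1-\delta^2)|\xi|^2|\hat u^2|^2$. So the displacement-to-traction symbol of $\bH$ is that of \eqref{iso} with $\lambda=0$ and $\mu=1$, except that its decoupled transverse entry $|\xi|$ becomes $\delta|\xi|$. The multiplier $\xi^\perp\otimes\xi^\perp/|\xi|^3$ has kernel $x\otimes x/(2\pi|x|^3)$. Hence the traction-to-displacement kernel on $\Sigma$ is
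\[
\Gamma(x)=\Psi_0(x)+(\delta^{-1}-1)\frac{x\otimes x}{2\pi|x|^3}.
\]
By \eqref{BC}, for unit vectors $n\in\Sigma$ we have
\begin{equation}\label{even}
\Gamma(n)+\Gamma(-n)=\pi^{-1}\bigl(I+(\delta^{-1}-1)\,n\otimes n\bigr).
\end{equation}

For compact $F\subset\Sigma$, let $P_F$ be the matrix whose $k$th column minimizes $\sB$ over $he_k+Y_F$, where $h=1$ near $F$. Let $C_F$ be the matrix with entries $\sB(P_Fe_k,P_Fe_l)$. The traction of $P_F$ is a distribution supported on $F$ with total mass $C_F$. So $P_F(x)=\Gamma(x)C_F+O(|x|^{-2})$ at infinity on $\Sigma$, and this expansion may be differentiated. If $0\notin F$, put $T_F=I-P_F(0)$. Then $T_{tF}=T_F$, and for every compact $F$
\begin{equation}\label{gen}
T_{tF-n}=I-t\,\Gamma(n)C_F+O(t^2)\qquad\text{as }t\to0 .
\end{equation}

\emph{Step 1. The closure $\mathcal S$ of the set of all $T_F$ is a semigroup.}
Let $0\notin F\cup F'$, and set
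\[
z=P_{F\cup tF'}-P_F-P_{F'}(\cdot/t)T_F .
\]
The columns of $z$ have least energy among fields with the same values on $F\cup tF'$. On $F$ these values are $-P_{F'}(\cdot/t)T_F$, which is $O(t)$ in $C^1$ near $F$ in $\Sigma$. On $tF'$ they are $P_F(0)-P_F$, which is smooth near $0$ and vanishes there. Cutting off and extending these data gives $\|\nabla z\|_2=O(t)$. Also, $z$ solves the homogeneous traction problem in $B_{ct}^+$, with $c$ independent of $t$. Constant coefficient regularity gives $|z(0)|\le Ct^{-1/2}\|z\|_6\to0$. Thus $T_{F\cup tF'}\to T_{F'}T_F$.

\emph{Step 2. $\mathcal S$ is unbounded.}
Let $F=[-1,1]\times[-\eta,\eta]$, where $\log(1/\eta)=\delta^{-2}$. By symmetry, $C_F=\operatorname{diag}(C_1,C_2,C_3)$. In this step $C$ is an absolute constant.

Let $\chi\in C_c^\infty(\bR)$ equal $1$ near $[-1,1]$. Let $l$ be the logarithmic cutoff in the plane between radii $2\eta$ and $1$. The trial field $\chi(x_1)l(x_2,\delta x_3)e_1$ gives
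\[
C_1\le C\bigl(\delta\|\nabla l\|_2^2+\delta^{-1}\|l\|_2^2\bigr)\le C\delta^3 .
\]
Let $m$ be normalized area on $F$. Pair $P_Fe_2$ with the displacement produced by the load $me_2$. The Cauchy--Schwarz inequality gives
\[
\frac1{C_2}\le\iint\Gamma_{22}(x-y)\,dm\,dm\le\iint\Bigl(\frac1{|x-y|}+\frac{(x_2-y_2)^2}{\delta|x-y|^3}\Bigr)dm\,dm\le C\delta^{-2}.
\]
So we can fix $\delta<1/50$ with $C_1\le C_2/2$.

Let $n=(\frac45,-\frac35,0)$, $p=(1,1,0)$ and $Z=(\Gamma(n)+\Gamma(-n))C_F$. By \eqref{even},
\[
\pi\,p\cdot Zp=C_1+C_2+\tfrac1{25}(\delta^{-1}-1)(4C_1-3C_2)<0 ,
\]
and $Zp$ is horizontal. Let $O$ be the reflection in the plane spanned by $p$ and $e_3$. Then $p$ is an eigenvector of $Z'=Z+OZO$ with a negative eigenvalue. Apply \eqref{gen} to the four pairs $(F,\pm n)$ and $(OF,\pm On)$. By Step~1, $\mathcal S$ contains matrices $I-tZ'+O(t^2)$. It therefore contains $e^{-sZ'}$ for all $s>0$, and is unbounded.

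\emph{Step 3. The domain.}
Choose $F_k\subset B_1\cap\Sigma$ and unit vectors $p_k$ with $|T_{F_k}p_k|\ge k$. The fields $(I-P_{F_k})p_k$ are bounded in $W^{1,2}(B_4^+)$. They are also bounded, with all derivatives, on $\{2\le|x|\le3\}\cap\bar\bH$. Multiply them by a cutoff supported in $B_3$ and equal to $1$ on $B_2$. This creates a smooth traction in the annulus. We cancel it by adding $x_3\psi_k(x_1,x_2)$, cut off in $x_3$, with $\psi_k$ bounded in $C^2$. We obtain fields $v_k\in Y_{F_k}$ supported in $B_4$ which are solutions with loads $f_k$, and
\[
\|v_k\|_2+\|f_k\|_2\le C,\qquad\|v_k\|_\infty\ge k .
\]

Let $\Omega$ be a bounded smooth domain that coincides with $\bH$ in $B_1$. Put $x_k=2^{-k}e_1$ and $r_k=2^{-k}/20$ for $k\ge1$, and let $D=\{0\}\cup\bigcup_k(x_k+r_kF_k)$. The balls $B(x_k,4r_k)$ are disjoint, so the fields $v_k((\cdot-x_k)/r_k)$ lie in the domain of $\cL$. If the supremum in the theorem were finite, the identity $v=e^{-r^2\cL}v+\int_0^{r^2}e^{-t\cL}\cL v\,dt$ would give
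\[
\|v\|_\infty\le C(r^{-3/2}\|v\|_2+r^{1/2}\|\cL v\|_2),\qquad r<1 .
\]
Taking $r=r_k$, we would get $k\le C$ for all $k$. \qed

\subsection{Proof of Theorem~\ref{thm5}}
Define $G(x,y)=\int_0^\infty(K(x,y,t)-\Pi(x,y))\,dt$. For $t\ge2R_0^2$, formulas \eqref{row} and \eqref{semi} with $s=R_0^2$ give
\[
|\Pi(x,y)|+e^{\lambda_1(t-2R_0^2)}|K(x,y,t)-\Pi(x,y)|\le CR_0^{-3}\omega(x,r)\omega(y,r).
\]
For $t\le2R_0^2$ we use \eqref{gauss} and the inequality $\omega(x,R)\le(1+r/R)^{4\pi c_0}\omega(x,r)$. They give
\[
|K(x,y,t)|\le C\omega(x,r)\omega(y,r)\,t^{-3/2}e^{-c|x-y|^2/t}.
\]
Integration in $t$ proves the estimate. By Fubini's theorem and the spectral theorem, $G$ is the kernel of $\cL^{-1}(I-\Pi)$. \qed

\section{Appendix}

We prove Lemma~\ref{lem:key}. Besides \eqref{par}, we use $j=1+4a=3-2\beta$. The assumption $\lambda\ge0$ gives
\begin{equation}\label{range}
\tfrac14\le a\le\tfrac12\le b\le\tfrac34,\qquad2\le j\le3,\qquad\beta j\le1,\qquad\beta\le2a .
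\end{equation}
Also $a+b=1$ and $4ab=1-\beta^2$. A bar denotes complex conjugation.

\subsection{Reduction to a family of Hermitian forms}
Write the trace of $v$ as $g=(g',w)$, where $g'=(v^1,v^2)$ and $w=-v^3$. Let $H$ be the harmonic extension of the trace. Then $h=H-(a/b)x_3\nabla\psi$, where $\psi$ is the decaying harmonic function with $\partial_3\psi=\operatorname{div}H$. Differentiation shows that the traction of $h$ is $(\mu/b)\Lambda g$, where
\[
\Lambda(g',w)=\bigl(b|\nabla|g'-a\nabla|\nabla|^{-1}\operatorname{div}g'+\beta\nabla w,\ \ |\nabla|w-\beta\operatorname{div}g'\bigr).
\]
All operators here act on $\bR^2$. Hence $\sB_0(h,\Psi_0v)=(\mu/b)\int_\Sigma\Lambda g\cdot\Psi_0g$.

By the Fourier transform in $(\log r,\vartheta)$, the field $g$ is a rapidly convergent superposition of the modes
\[
(g_r,g_\vartheta,w)=(p,-iq,w)\,r^se^{im\vartheta},\qquad s=i\tau,\quad\tau\in\bR,\quad m\in\mathbb Z .
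\]
From now on $p,q,w$ denote the amplitudes. The Cartesian components of a mode are $g_1\pm ig_2=(p\pm q)r^se^{i(m\pm1)\vartheta}$. The classical formula for Fourier transforms of homogeneous functions gives
\[
|\nabla|(r^se^{im\vartheta})=\phi_{|m|}\,r^{s-1}e^{im\vartheta},\qquad
\phi_m=2\,\frac{\Gamma(\frac{m+2+s}2)\,\Gamma(\frac{m+1-s}2)}{\Gamma(\frac{m+1+s}2)\,\Gamma(\frac{m-s}2)},
\]
where $\Gamma$ is Euler's function. By reflection and conjugation, it suffices to consider $m\ge0$ and $\tau>0$. Put $\rho^2=m^2+\tau^2$. The functional equation of $\Gamma$ yields
\begin{equation}\label{rec}
|\phi_m|=\rho,\qquad\phi_m\phi_{|m\pm1|}=\rho^2\pm m-i\tau .
\end{equation}

The harmonic extension of $r^se^{im\vartheta}$ has the form $|x|^s\Theta(x/|x|)$. Green's formula on the half-sphere gives
\[
2\pi\phi_m=\int|\nabla\Theta|^2+(\tau^2-i\tau)\int|\Theta|^2 .
\]
So $\Re\phi_m>0\ge\Im\phi_m$, and we may write
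\[
\phi_m^{-1}=(1+i\sigma)/\rho',\qquad\rho'=\rho\sqrt{1+\sigma^2}.
\]
Since $\Im\phi_{m+1}\le0$ as well, \eqref{rec} implies
\begin{equation}\label{sigma}
0\le\sigma\le\tau/(\rho^2+m).
\end{equation}

In terms of amplitudes, the divergence of $(p,q)$ is $(s+1)p+mq$, and the gradient of $w$ is $(sw,-mw)$. Using \eqref{rec}, we find that $r\Lambda g$ has amplitudes
\begin{align*}
f_1&=\phi_m^{-1}\bigl[(bm^2+\tau^2-s)p+m(b-as)q\bigr]+\beta sw,\\
f_2&=\phi_m^{-1}\bigl[m(1+as)p+(m^2+b(\tau^2-s))q\bigr]-\beta mw,\\
f_3&=\phi_mw-\beta\bigl[(s+1)p+mq\bigr].
\end{align*}
(For $m=0$, the term $\nabla|\nabla|^{-1}\operatorname{div}$ is computed by analytic continuation from $-1<\Re s<0$.) By \eqref{BC} and Parseval's identity, $\sB_0(h,\Psi_0v)$ is an absolute positive constant times $(ab)^{-1}\sum_m\int Q\,d\tau$, where
\[
Q=\Re\bigl[f_1(4a\bar p+\beta\bar w)+f_2\bar q+f_3(\bar w-\beta\bar p)\bigr].
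\]
Let $N_l=(l^2+\tau^2)(1+l^2+\tau^2)^{-1/2}$. We shall prove that
\begin{equation}\label{goal}
Q\ge c\bigl(N_{m+1}|p+q|^2+N_{m-1}|p-q|^2+N_m|w|^2\bigr).
\end{equation}

Let us first deduce the lemma from \eqref{goal}. In the variables $(\log|x|,x/|x|)$, the quantity $\|\nabla v\|_w^2$ is the Dirichlet integral on the cylinder $\bR\times\mathbb S^2_+$. Extend each scalar mode $r^se^{il\vartheta}$ to
\[
|x|^se^{il\vartheta}\bigl(1-\alpha\sqrt{l^2+\tau^2}\bigr)_+ ,
\]
where $\alpha\in[0,\pi/2]$ is the latitude. The energy of this function on a cross section of the cylinder is at most $CN_l$. Doing this for $g_1\pm ig_2$ and $w$, we obtain by \eqref{goal} an extension $v_1$ of $g$ with $\|\nabla v_1\|_w^2\le C\sB_0(h,\Psi_0v)$.

The difference $v-v_1$ lies in $W_0^{1,2}$ of the cylinder. It is therefore a limit of fields $\phi\in C_c^\infty(\bH)^3$ in the norm $\|\nabla\phi\|_w$. Replacing $v$ by $v-\phi$ does not change $h$, so \eqref{CZ} gives $\|\nabla h\|_w\le C\|\nabla(v-\phi)\|_w$. In the limit, $\|\nabla h\|_w\le C\|\nabla v_1\|_w$, and the lemma follows.

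To prove \eqref{goal}, put $T=\tau(\tau+\sigma)$ and expand $Q$:
\begin{multline}\label{exp}
\rho'Q=\bigl((1-\beta^2)m^2+4aT\bigr)|p|^2+(m^2+bT)|q|^2+\rho^2|w|^2\\
+\Re\bigl[m\,\Xi\,q\bar p+\beta^2\rho'(p+mq)\bar p+\beta\ell\bar w\bigr],
\end{multline}
where
\begin{align*}
\Xi&=2-\beta^2+a(1-2\beta)\sigma\tau-i(aj\tau+\beta^2\sigma),\\
\ell&=(1+i\sigma)\bigl[m(b-as)q-(am^2+s)p\bigr]-\rho'\bigl[(1+js)p+2mq\bigr].
\end{align*}

\subsection{The case $m=0$}
Write $\phi_0=\tau(\mathsf c-i\mathsf s)$, so that $\mathsf c^2+\mathsf s^2=1$ and $\sigma=\mathsf s/\mathsf c$. Put $E=\tau\mathsf c+\mathsf s$. By \eqref{rec}, $E=\Re\phi_1$. Hence \eqref{sigma} for $m=1$ shows that $E\ge1$ and that $E$ is comparable to $\sqrt{1+\tau^2}$. For $m=0$, \eqref{sigma} says that $\tau\mathsf s\le\mathsf c$, which gives $\tau\le\mathsf cE$. Formula \eqref{exp} becomes
\[
Q=(4aE+\beta^2)|p|^2+bE|q|^2+\tau\mathsf c|w|^2-\beta\Re\bigl[(1-\mathsf s+i(\mathsf c+j\tau))p\bar w\bigr].
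\]
Since $1-\mathsf s\le\tau\mathsf c$ and $\tau\le\mathsf cE$, the squared modulus of the coefficient of $p\bar w$ is
\[
\beta^2\bigl(2(1-\mathsf s)+2j\tau\mathsf c+j^2\tau^2\bigr)\le\beta^2\tau\mathsf c\,(2+2j+j^2E)\le\tfrac52E\tau\mathsf c .
\]
As $4a\ge1$ and $\frac52<4$, we conclude that $Q\ge c(E|p|^2+E|q|^2+\tau\mathsf c|w|^2)$. This is \eqref{goal}, because $\tau\mathsf c\ge\tau^2/E$.

\subsection{The case $m\ge1$}
Put $n=m^2-1$, $d=\rho^2-1=n+\tau^2$ and $y=p+mq$. Substituting $mq=y-p$ in \eqref{exp}, we get
\begin{equation}\label{form}
\rho'Q=bT|q|^2+|y|^2+Z|p|^2+\rho^2|w|^2+\Re(Wy\bar p)-2\beta\rho\Re[(Uy+Vp)\bar w].
\end{equation}
Here $W=W_1-iW_2$, $U=U_1+iU_2$, $V=V_1+iV_2$, and
\begin{gather*}
Z=(1-\beta^2)n+4a\tau^2+a(5-4a)\sigma\tau\ \ge\ \tfrac34n+(j-1)\tau^2+\sigma\tau,\\
W_1=\beta^2(\rho'-1)+a(1-2\beta)\sigma\tau,\qquad W_2=aj\tau+\beta^2\sigma,\\
2\rho U_1=2\rho'-b-a\sigma\tau,\qquad2\rho U_2=a\tau-b\sigma,\\
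2\rho V_1=an-(\rho'-1)-b\sigma\tau,\qquad2\rho V_2=(j\rho'+b)\tau+(1+an)\sigma .
\end{gather*}
The numbers $W_1$, $W_2$ and $V_2$ are nonnegative. By \eqref{sigma}, $\sigma\le\tau/(\rho^2+1)$. Hence
\[
\rho\sigma\le\min(1,\tau/2),\qquad\sigma\tau\le\min(1,\rho-1),\qquad\sigma d\le\tau(\rho-1).
\]
Moreover $\rho'-\rho\le\rho\sigma^2/2\le\sigma\tau/4$ and $\rho'^2\le\rho^2+\tau/2$, so that
\[
\rho'-1\le\min\bigl(\tfrac54(\rho-1),\sqrt d\bigr).
\]
We use these bounds and \eqref{range} to estimate $U$, $W$ and $V$.

\emph{Estimate of $U$.} Since $2(\rho'-\rho)\le\frac12\le b$ and $b\sigma\le2a\tau$, we have
\[
0\le U_1\le1,\qquad|U_2|\le a/2 .
\]

\emph{Estimate of $W$.} From $\beta^2\le2a\beta$ we get $W_1\le a\sqrt d$ and $W_2\le a(j\tau+2\beta\sigma)$. Since $1+j^2\le5(j-1)$ for $2\le j\le3$, it follows that
\[
|W|^2\le a^2\bigl(n+(1+j^2)\tau^2+5\sigma\tau\bigr)\le5a^2Z .
\]

\emph{Estimate of $V$.} We have $-(\rho-1)/\rho\le V_1\le\sqrt d/4$. The inequality $10(\rho-1)\le\rho^2(\rho+1)$ then gives $V_1^2\le d/10$. Next,
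\[
2\rho V_2-j\rho\tau=b\tau+\sigma+j\tau(\rho'-\rho)+an\sigma\le\tfrac34\tau+\sigma+\tfrac34\sigma d\le\tfrac34\rho\tau+\sigma .
\]
So $2V_2\le(j+\frac34)\tau+\sigma$, and $4V_2^2\le(j+\frac34)^2\tau^2+8\sigma\tau$. The inequality $\frac1{10}+\frac14(j+\frac34)^2\le2(j-1)$ holds at $j=2$ and at $j=3$, and so between them by convexity. Therefore
\[
|V|^2\le2Z .
\]

Now omit the term $bT|q|^2$ from \eqref{form}, and regard the rest as a Hermitian form in $(y,\sqrt Zp,\rho w)$. Its matrix has unit diagonal. Its leading $2\times2$ minor is at least $1-\frac54a^2>0$, and its determinant is
\[
\Delta=1-\frac{|W|^2}{4Z}-\beta^2|U|^2-\frac{\beta^2|V|^2}Z+\frac{\beta^2\Re(WV\bar U)}Z .
\]
Since $U_1W_2V_2\ge0$ and $d\le\frac43Z$,
\[
\Re(WV\bar U)\ge-W_1|V_1|-|U_2||W||V|\ge-\bigl(\tfrac12a+\tfrac74a^2\bigr)Z .
\]
Consequently
\[
\Delta\ge1-\bigl(\tfrac54a^2+3\beta^2\bigr)-\beta^2\bigl(\tfrac12a+2a^2\bigr)\ge1-\tfrac{53}{64}-\tfrac1{16}=\tfrac7{64}.
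\]
Here we used the convexity of $\frac54a^2+3\beta^2$ in $\beta\in[0,\frac12]$, and the bound $a\beta\le\frac18$. The matrix is thus positive definite. Its trace is $3$, so its least eigenvalue has an absolute lower bound. We have proved that
\[
\rho Q\ge c\bigl(|y|^2+d|p|^2+\tau^2|q|^2+\rho^2|w|^2\bigr).
\]
If $m=1$, then $y=p+q$ and $d=\tau^2$, and \eqref{goal} follows. If $m\ge2$, then $d\ge\frac34\rho^2$ and $m^2|q|^2\le2|y|^2+2|p|^2$. So $Q\ge c\rho(|p|^2+|q|^2+|w|^2)$, which again gives \eqref{goal}. \qed

\begin{thebibliography}{99}
\bibitem{AT} P. Auscher and Ph. Tchamitchian, \emph{Square root problem for divergence operators and related topics}, Ast\'erisque 249 (1998).
\bibitem{BM} R. M. Brown and I. Mitrea, \emph{The mixed problem for the Lam\'e system in a class of Lipschitz domains}, J. Differential Equations 246 (2009).
\bibitem{DK} B. E. J. Dahlberg and C. E. Kenig, \emph{$L^p$ estimates for the three-dimensional systems of elastostatics on Lipschitz domains}, in Analysis and Partial Differential Equations, Dekker, 1990.
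\bibitem{Da} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
\bibitem{E} S. Eilertsen, \emph{On weighted positivity and the Wiener regularity of a boundary point for the fractional Laplacian}, Ark. Mat. 38 (2000).
\bibitem{KMN} T. M. Kerimov, V. G. Maz'ya and A. A. Novruzov, \emph{An analogue of the Wiener criterion for the Zaremba problem in a cylindrical domain}, Funct. Anal. Appl. 16 (1982).
\bibitem{LL} L. D. Landau and E. M. Lifshitz, \emph{Theory of Elasticity}, 3rd ed., Pergamon, 1986.
\bibitem{LM} G. Luo and V. G. Maz'ya, \emph{Wiener type regularity of a boundary point for the 3D Lam\'e system}, Potential Anal. 32 (2010); arXiv:0901.3186.
\bibitem{M02} V. Maz'ya, \emph{The Wiener test for higher order elliptic equations}, Duke Math. J. 115 (2002).
\bibitem{MS} V. Maz'ya, \emph{Sobolev Spaces}, 2nd ed., Springer, 2011.
\bibitem{M15} V. Maz'ya, \emph{Topics on Wiener regularity for elliptic equations and systems}, Mem. Differ. Equ. Math. Phys. 64 (2015).
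\bibitem{MR} V. Maz'ya and J. Rossmann, \emph{Elliptic Equations in Polyhedral Domains}, Amer. Math. Soc., 2010.
\bibitem{Mi} R. D. Mindlin, \emph{Force at a point in the interior of a semi-infinite solid}, Physics 7 (1936).
\bibitem{OB} K. A. Ott and R. M. Brown, \emph{The mixed problem for the Lam\'e system in two dimensions}, J. Differential Equations 254 (2013); arXiv:1211.3655.
\bibitem{Ro} L. Rongved, \emph{Force at point in the interior of a semi-infinite solid with fixed boundary}, J. Appl. Mech. 22 (1955).
\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{TKB2} J. L. Taylor, S. Kim and R. M. Brown, \emph{The Green function for elliptic systems in two dimensions}, Comm. Partial Differential Equations 38 (2013); arXiv:1205.1089.
\bibitem{TKB} J. Taylor, S. Kim and R. Brown, \emph{Heat kernel for the elliptic system of linear elasticity with boundary conditions}, J. Differential Equations 257 (2014).
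\bibitem{TOB} J. L. Taylor, K. A. Ott and R. M. Brown, \emph{The mixed problem in Lipschitz domains with general decompositions of the boundary}, Trans. Amer. Math. Soc. 365 (2013); arXiv:1111.1468.
\end{thebibliography}

\end{document}
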